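# Stability intervals of gap solitons pinned to a point defect in a fiber Bragg grating

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mak, Malomed and Chu found an exact family of gap solitons pinned to a delta-like defect of a Bragg grating. Their simulations indicated stability at a single value, $\theta=\pi/2$, of the soliton parameter. We treat the spectral stability problem analytically. For every attractive grating defect, $\kappa>0$, we prove that the soliton with $\theta=\pi/2$ is stable and belongs to an interval of stable solitons. If $\cosh\kappa\ge3$, all solitons with $\operatorname{sech}\kappa-1/3\le\cos\theta<\operatorname{sech}\kappa$ are stable, and the constant 3 is sharp. We also give an explicit instability criterion for combined grating and index defects. It shows that all solitons pinned to a repulsive grating defect are unstable.

## 1 Introduction

A Kerr fiber with a Bragg grating supports gap solitons [1], labeled by a parameter $0<\theta<\pi$. Numerical spectra show that free solitons are stable up to $\theta\approx1.011(\pi/2)$ [2]. A defect can capture such a pulse [3–5], and the use of the captured light for storage depends on its stability.

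For a point defect of strength $\kappa$, Mak, Malomed and Chu [4] obtained the pinned solitons in closed form. For $\kappa>0$ their simulations singled out $\theta=\pi/2$ as the only stable value, although a narrow interval could not be excluded. For $\kappa<0$ they observed instability.

Goodman and Weinstein [6] later showed that small defect modes can be destabilized by embedded eigenvalues, and followed larger modes numerically. Stability proofs are available for small solitons with quintic or higher nonlinearity [7], for small Soler solitons [8], for the integrable Thirring model [9], and for a nonlinearity concentrated at one point [10]. A recent survey of spectra in generalized Thirring models is numerical [11]. We know of no stability proof for pinned solitons of finite amplitude in the nonintegrable grating model. The difficulty is that radiation of positive and negative energy overlaps in frequency, so energy minimization does not apply.

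The objective of this work is to give such a proof and to settle the alternative left in [4]. The value $\pi/2$ is special because the linearized equations decouple there, but it is never an isolated stable value. We reduce the linearization to two Schrödinger equations. This step is in the spirit of the block diagonalization of [12], the Thirring squared eigenfunctions of [13], and the Darboux transformations used for the Schrödinger equation in [14]. The Evans function and its sign test are standard tools [15].

Section 2 describes the model, and Section 3 reduces the stability problem. Section 4 treats $\theta=\pi/2$ and its vicinity. Strong defects are considered in Section 5 and instabilities in Section 6. Section 7 concludes the paper.

## 2 The model

The equations of [4] are
$$
\begin{aligned}
iu_t+iu_x+v+(\tfrac12|u|^2+|v|^2)u&=\delta(x)(\kappa v+\lambda u),\\
iv_t-iv_x+u+(\tfrac12|v|^2+|u|^2)v&=\delta(x)(\kappa u+\lambda v),
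\end{aligned}
$$
with real $\kappa,\lambda$. As in that paper, $\delta$ is the limit of narrow profiles. Thus the vector $\mathbf u=(u,-v)$ obeys
$$
\mathbf u(0+)=e^{\mathcal G}\mathbf u(0-),\qquad \mathcal G=-i\begin{pmatrix}\lambda&-\kappa\\ \kappa&-\lambda\end{pmatrix}.
$$
Put $\Lambda^2=\kappa^2-\lambda^2$, $T=\Lambda^{-1}\tanh(\Lambda/2)$ and $\tau=\kappa\Lambda^{-1}\sinh\Lambda$. Then $e^{\mathcal G/2}$ is proportional to $1+T\mathcal G$.

The pinned soliton of [4] is $\mathbf u=\sqrt{2/3}\,(U,U^*)e^{-i\omega t}$, with $\omega=\cos\theta$ and $U(-x)=U^*(x)$. For $x>0$ it can be written as $U=\sqrt r\,e^{iA/2}$, where
$$
A'=r=2(\cos A-\omega),\qquad A(0)=A_0,\qquad A(\infty)=\theta,\qquad \tan\frac{A_0}2=(\kappa-\lambda)T .
$$
It exists for $|A_0|<\theta<\pi$. For $\lambda=0$ we have $\cos A_0=\operatorname{sech}\kappa$ and $\tau=\tan A_0$.

The soliton is called *spectrally stable* if the linearized equations have no square-integrable mode $\propto e^{-i\Omega t}$ with $\operatorname{Im}\Omega>0$. Below, "stable" always has this meaning. We write
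$$
z=\Omega^2,\qquad W=\sin A,\qquad N=2\cos A,\qquad B=\partial_x+W,\qquad M=(-\partial_x+W)B .
$$
Note that $r'=-2Wr$ and $W'=rN/2$. A subscript 0 on $r,W,N$ denotes the value at $x=0+$. We also need the constant
$$
\beta=2W_0+\tau r_0=2[\sin A_0+\tau(\cos A_0-\cos\theta)].
$$

## 3 Analytical reduction of the stability problem

### 3.1 The linearized equations

Substitute $\mathbf u=\sqrt{2/3}\,(U(1+a),U^*(1+b))e^{-i\omega t}$. For $x>0$, linearization gives
$$
\begin{aligned}
i(a_t+a_x)+e^{-iA}(a-b)+\tfrac23r\operatorname{Re}(a+2b)&=0,\\
i(b_t-b_x)-e^{iA}(a-b)+\tfrac23r\operatorname{Re}(b+2a)&=0 .
\end{aligned}
$$
With $\sqrt r(a+b)=e_1+ie_2$ and $\sqrt r(a-b)=d_1+id_2$, this is the real system
$$
\begin{aligned}
e_{1t}+(\partial_x-W)d_1&=0, & e_{2t}+(\partial_x-W)d_2&=2re_1,\\
d_{1t}+Be_1+Nd_2&=0, & d_{2t}+Be_2&=(N-\tfrac23r)d_1 .
\end{aligned}\tag{1}
$$
Normal modes refer to its complexification.

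Perturbations split into even and odd parts under $x\to-x$ combined with exchange of the components of $\mathbf u$. For these parts, $e^{-\mathcal G/2}\mathbf u(0+)$ is proportional to $(1,1)$ and to $(1,-1)$, respectively.

In the even case, $a=b$ at $x=0+$. In the odd case, $a=-e^{-i(A_0+A_1)}b$, where $\tan(A_1/2)=(\kappa+\lambda)T$. Since $\tan\frac{A_0+A_1}2=\tau$, the odd condition reads $e_1=\tau d_2$, $e_2=-\tau d_1$.

**Lemma 1.** *For $\Omega\ne0$, the variables $y=d_1$ and $g=d_{2t}+rd_1$ turn the eigenvalue problem into*
$$
(M-z)y+Ng=0,\qquad (M-z)g+z(N+\tfrac43r)y=0,\qquad x>0. \tag{2}
$$
*For $\Phi=(y,g)$, the even boundary condition is $\Phi(0)=0$. The odd one is*
$$
B\Phi(0)=\mathcal B\,\Phi(0),\qquad \mathcal B=\begin{pmatrix}\beta&-\tau\\-r_0\beta-\tau z&\beta\end{pmatrix}. \tag{3}
$$

*Proof.* We use the identities $-B(\partial_x-W)=M+Nr$ and $-BrB=rM$. Differentiating the third equation of (1) in time gives $y_{tt}+My+Ng=0$. The first two equations give
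$$
e_{1t}=-(\partial_x-W)y,\qquad e_{2tt}=-(\partial_x-W)g-rBy. \tag{4}
$$
Two time derivatives of the fourth equation then give
$$
(g-ry)_{tt}+(M+Nr)g+rMy=(N-\tfrac23r)y_{tt}.
$$
Inserting $My+Ng=-y_{tt}$ yields (2). Inserting (4) in the odd condition yields (3). For $\Omega\neq0$, the functions $d_2,e_1,e_2$ are recovered from $y,g$, so every step is reversible. ∎

### 3.2 The Evans functions

At infinity, $y\pm g/\Omega$ decouple, with exponents
$$
\nu_\pm=\sqrt{1-(\Omega\mp\omega)^2},\qquad \operatorname{Re}\nu_\pm\ge0 .
$$
Values for real $\Omega$ are limits from above. The continuous spectrum is the *cut* $z\ge z_1=(1-|\omega|)^2$.

Let $K_\infty$ be the matrix with eigenvalues $\nu_\pm$ and eigenvectors $(1,\pm\Omega)$. The *outgoing* solutions of (2) form the plane that tends to $\Phi'=-K_\infty\Phi$ as $x\to\infty$. Off the cut, they are the decaying solutions. Choose a basis with $e^{(\nu_++\nu_-)x}\det(\Phi_1,\Phi_2)\to1$, and define at $x=0$
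$$
E_{\rm e}=\det(\Phi_1,\Phi_2),\qquad E_{\rm o}=\det\big((B-\mathcal B)\Phi_1,(B-\mathcal B)\Phi_2\big),\qquad D=E_{\rm o}/E_{\rm e}.
$$
The unstable eigenvalues are the zeros of $E_{\rm e}E_{\rm o}$ with $\operatorname{Im}\Omega>0$.

**Lemma 2.**

1. *$E_{\rm e}$ and $E_{\rm o}$ are analytic in $z$ off the cut and real for $z<z_1$. They are jointly continuous in the parameters and in $\Omega$ for $\operatorname{Im}\Omega\ge0$. For fixed $A_0$, they are real-analytic in $(\nu_+,\nu_-)$ near $(\Omega,\omega)=(1,0)$.*
2. *For large $|\Omega|$, locally uniformly in the parameters, $E_{\rm e}\neq0$ and $D=-(1+\tau^2)z+O(|\Omega|)$. For large negative $z$, $E_{\rm e}>0$.*
3. *At $z=0$, $E_{\rm e}>0$ and $D=2\beta\sin\theta$.*

*Proof.* (1) Consider the exterior product of $(\Phi_1,\Phi_1')$ and $(\Phi_2,\Phi_2')$, multiplied by $e^{(\nu_++\nu_-)x}$. It solves a linear system whose limiting eigenvalues are $0$, $2\nu_\pm$, $\nu_++\nu_-$ and $2(\nu_++\nu_-)$. All have nonnegative real parts, and the coefficients converge exponentially. The Volterra series from infinity therefore converges locally uniformly, also for all small complex $\nu_\pm$. This gives the stated regularity.

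(2) Put $\tilde\Phi=(y,g/\Omega)$ and use the variables $\tilde\Phi\pm\tilde\Phi'/(i\Omega)$. Diagonalize the limiting system by a constant transformation that is unitary up to $O(1/\Omega)$. The outgoing plane is then the graph of a matrix $\Gamma$ with $\Gamma(\infty)=0$ and
$$
\Gamma'=K\Gamma+\Gamma K+R_{21}+R_{22}\Gamma-\Gamma R_{11}-\Gamma R_{12}\Gamma,\qquad K=\operatorname{diag}(\nu_+,\nu_-).
$$
Here $R_{ij}$ and $R_{ij}'$ are bounded in $L^1$ uniformly in $\Omega$. Since $\nu_\pm=-i\Omega+O(1)$, one integration by parts in the $R_{21}$ term and Gronwall's inequality give $\Gamma=O(1/\Omega)$ on $[0,\infty)$.

Thus $\tilde\Phi'=(i\Omega+O(1))\tilde\Phi$ on the outgoing plane, which gives the formula for $D$. Also, $\det(\Phi_1,\Phi_2)$ has no zero on $[0,\infty)$, so it is positive when $z<0$.

(3) At $z=0$ the plane is spanned by $(\sqrt r,0)$ and $(y,\sqrt r)$, where $y(0)=0$ and
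$$
\sqrt r\,By=-\int_x^\infty rN\,dx=-2(\sin\theta-W).
$$
Their determinant is $r>0$. Substitution gives $D=\beta(\beta-\tau r_0+2\sin\theta-2W_0)=2\beta\sin\theta$. ∎

## 4 Stability of the pinned soliton at and near $\theta=\pi/2$

**Theorem 1.** *Let $\lambda=0$ and $\kappa>0$. There is an interval of positive length, containing $\theta=\pi/2$, on which all pinned solitons are stable. For all but finitely many $\kappa$, the point $\pi/2$ is in its interior.*

### 4.1 Decoupling at $\theta=\pi/2$

At $\omega=0$ we have $r=N$, $N'=-2WN$ and $M=-\partial_x^2+1-\frac34N^2$. With $q^2=7/3$, the combinations $qy\pm g/\Omega$ satisfy scalar equations,
$$
(M-z\pm q\Omega N)Z_\pm=0. \tag{5}
$$
Let $Z_\pm\sim e^{-\nu x}$, where $\nu=\sqrt{1-z}$, and put $T_\pm=\mp BZ_\pm(0)/(\Omega Z_\pm(0))$. For $\operatorname{Im}\Omega>0$, multiplying (5) by $Z_\pm^*$ gives
$$
\mp\Omega^{-1}BZ_\pm(0)\,Z_\pm^*(0)=\mp\int_0^\infty\big(\Omega|Z_\pm|^2\mp qN|Z_\pm|^2-\Omega^{-1}|BZ_\pm|^2\big)dx .
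$$
Its imaginary part shows that $Z_\pm(0)\ne0$ and $\operatorname{Im}T_->0$. Hence $E_{\rm e}=Z_+(0)Z_-(0)$ has no unstable zeros.

The odd boundary condition couples the two equations. In Sections 4.1–4.3, boundary formulas are evaluated at $x=0$ and the subscript 0 is dropped, so $0<N<2$. We have $\beta=4W$ and $\tau=2W/N$. Put
$$
s=N^2/z,\qquad \psi=\tfrac{10}3+2s .
$$
Writing (3) in the new basis gives
$$
-D=z\big(F_+F_--\Delta_q^2\big),\qquad F_\pm=T_\pm\pm\frac{4W}\Omega-\frac{W\psi}{qN},\qquad \Delta_q=\frac{W\psi}{qN}-q\tau. \tag{6}
$$
We shall prove that $-D$ maps the upper half of the $z$-plane into itself.

### 4.2 A positivity lemma

Let $\Omega>0$. Products of solutions of $-Z''+VZ=0$ satisfy $\rho'''=4V\rho'+2V'\rho$. For (5), this equation has the power-series solutions
$$
\rho_\pm=X\pm\frac{qN}\Omega Y,\qquad X=\sum_{n\ \rm even}X_n,\quad X_n=b_nN^n,\qquad Y=\sum_{n\ \rm even}Y_n,\quad Y_n=b_{n+1}N^n .
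$$
Indeed, $\partial_x=-2WN\partial_N$ and $(N^n)''=4n^2N^n-n(n+1)N^{n+2}$. These give $b_0=1$, $b_{-1}=0$ and
$$
4n(n^2-1+z)b_n=2(2n-1)\sigma_nb_{n-1}+(n^2-1)(n-3)b_{n-2}, \tag{7}
$$
where $\sigma_n=7/3$ for even $n$ and $\sigma_n=z$ for odd $n$. The series converge for $N<2$. Since $b_1=\frac12$ and $b_2=\frac1{2(3+z)}$, *all $b_n$ are positive*.

The limit $\rho_\pm\to1$ at infinity identifies these solutions. For $z\ge1$, $\rho_\pm=|Z_\pm|^2$. For $z<1$, $\rho_\pm$ is the product of $Z_\pm$ and a solution $\sim e^{\nu x}$. In particular, $Z_+(0)\neq0$. For $z\le 1$, the Wronskian gives $Z_\pm'/Z_\pm=(\rho_\pm'-2\nu)/(2\rho_\pm)$. At a zero of $Z_-$ it gives $\rho_-=0$ and $\rho_-'=-2\nu$.

Define
$$
Q=\sum_{n\ \rm even}(n+3)X_n-\psi Y,
$$
so that
$$
2WQ=-\tfrac12(\rho_++\rho_-)'+3W(\rho_++\rho_-)-\frac{\Omega W\psi}{qN}(\rho_+-\rho_-).
$$
For $z=1+k^2>1$ we have $Z_\pm'/Z_\pm=(\rho_\pm'+2ik)/(2\rho_\pm)$. Substitution in (6) yields
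$$
\operatorname{Im}D=-\frac{2kWQ}{\rho_+\rho_-}\quad(z>1),\qquad\quad \Omega\rho_+F_+=2WQ\quad\text{if }z\le1,\ Z_-(0)=0. \tag{8}
$$

**Lemma 3.** *$Q>0$ if $z\ge1$, and also if $0<z<1$ and $Z_-(0)=0$.*

*Proof.* We first show that $Z_-(0)=0$ requires $z>4/5$. The positive function $\chi=e^{-\nu x}\sin(A/2)$ satisfies
$$
(M-z-q\Omega N)\chi=N\big[\nu\cot(A/2)+1-q\Omega\big]\chi .
$$
For $z\le4/5$ the bracket is positive, since $\cot(A/2)>1$, $\nu>0.44$ and $q\Omega<1.37$. A positive strict supersolution excludes a decaying solution that vanishes at 0. We may therefore assume $z>4/5$.

*Case $s\le5/3$.* For even $n\ge2$, let $w_n=z/(n(n+2)+z)$. By (7) and $N<2$,
$$
Y_n\le\frac{2n+1}{2n+2}\,w_nX_n+\frac{n-2}{n+1}(1-w_n)Y_{n-2}. \tag{9}
$$
The weights $\phi_n=\min(n+1,\,2/w_n)$ satisfy
$$
\phi_n-\frac n{n+3}(1-w_{n+2})\phi_{n+2}\ge1 .
$$
If $\phi_n=n+1$, this follows from $\phi_{n+2}\le n+3$. Otherwise $z>2n$, and the left side is at least $2-2n(n+2)/((n+3)z)>1$.

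Multiplying (9) by $\phi_n$ and summing gives
$$
Y\le\tfrac12+\sum_{n\ge2}\mu_nX_n,\qquad \mu_n=\frac{2n+1}{2n+2}\min\big((n+1)w_n,\,2\big).
$$
Next we check that $\psi\mu_n\le n+3$ for $n\ge4$, using $\psi<\frac{10}3+\frac8z$. For $z\ge15$ we have $\psi<58/15$, so $\psi\mu_4<7$ and $\psi\mu_n<8$. For $z\le15$,
$$
\psi\mu_n\le\frac{58(n+\frac12)}{n(n+2)+15}\le\frac{261}{39}<7 .
$$
Keep only the terms $n=0,2$ of $Q$, and use $\mu_2\le\frac52w_2$ and $X_2=sz/(2(3+z))$. The result is
$$
Q\ge\tfrac43-s\,(1-H),\qquad H=\frac{5z(6-z)}{3(3+z)(8+z)} .
$$
On $[4/5,3]$ we have $H>1/5$, because $117z-28z^2-72>0$ there. Hence $Q>0$.

For $z\ge3$ we use $s<4/z$, so it suffices that $1-H\le z/3$. This holds on $[3,6]$, where $H\ge0$. It also holds for $z\ge6$, where $-H\le5z/51$.

*Case $s>5/3$.* Under either hypothesis $\rho_-\ge0$, so $Y\le X/(q\sqrt s)$. Hence
$$
Q\ge\sum_{n\ \rm even}\big(n-G(s)\big)X_n,\qquad G(s)=\frac{10/3+2s}{q\sqrt s}-3 .
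$$
The function $G$ is convex on $[5/3,5]$, with $G(5/3)<0.381$, $G(4)<0.71$ and $G(5)<0.91$. Thus $G\le0.23s$ on $[5/3,4]$ and $G<1$ on $[5/3,5]$.

If $z\ge1$, then $s<4$. By (7), $zb_2$ and $z^2b_4$ increase with $z$, which gives $X_2\ge s/8$ and $X_4\ge0.0088s^2$. The terms $n=0,2,4$ then give
$$
Q\ge s\,(0.02+0.00645s-0.002024s^2)>0 .
$$

If $z<1$ and $Z_-(0)=0$, then $s<5$, $\rho_-=0$ and $\partial_N\rho_->0$. Therefore
$$
\sum nX_n\ge\frac{qN}\Omega\sum(n+1)Y_n\ge\frac{qN}\Omega Y=X,
$$
and $Q\ge(1-G)X>0$. ∎

### 4.3 Stability at $\theta=\pi/2$

Consider the harmonic function $\operatorname{Im}D$ in the upper half of the $z$-plane.

* On the cut $z>1$, it is negative by (8) and Lemma 3.
* For $z<1$, it vanishes away from the poles. The poles are the zeros of $Z_-(0)$ in $(0,1)$. Since $\operatorname{Im}T_->0$, near each of them $T_-\approx c/(\Omega_j-\Omega)$ with $c>0$. Also $F_+(\Omega_j)>0$ by (8). Hence $\limsup\operatorname{Im}D\le0$ at the pole.
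* The function $Z_-(0)$ is analytic in $\nu$ near 0. A zero at $\nu=0$ is simple, because the Wronskian of $Z_-(x;\nu)$ and $Z_-(x;-\nu)$ is $2\nu$. So there are finitely many poles, and $D=O(|z-1|^{-1/2})$ near $z=1$.
* At infinity, $\operatorname{Im}D\le O(|z|^{1/2})$ by Lemma 2.

The Phragmén–Lindelöf principle gives $\operatorname{Im}D<0$ in the whole half-plane. Thus $D$ has only real zeros, and it is strictly decreasing between poles, with nonzero derivative. Since $D(0)=2\beta>0$ and there are no poles for $z\le0$, all its zeros are positive.

At a zero of $E_{\rm e}$, including a possible one at $z=1$, the function $E_{\rm o}$ does not vanish, because $F_+>0$. Hence $E_{\rm o}$ has no further zeros, and the soliton with $\theta=\pi/2$ is stable.

### 4.4 Neighboring values of $\theta$

At $\omega=0$, each Evans function has finitely many simple zeros in $(0,1)$. Its only other possible zero, including on the cut, is $z=1$. By Lemma 2 and conjugation symmetry, the simple zeros stay real and positive for small $\omega$. New zeros can appear only near $z=1$.

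If neither function vanishes at $z=1$, all $\theta$ near $\pi/2$ are therefore stable. The two values at $z=1$ are analytic in $A_0\in[0,\pi/2)$, and they are nonzero for $\cosh\kappa\ge3$ by Section 5. So this case covers all but finitely many $\kappa$.

In the remaining case, exactly one Evans function $E$ vanishes at $z=1$. Its zero is simple in $\nu$. For $E_{\rm e}$ this was shown above, and for $E_{\rm o}$ it follows from (8) and $Q>0$. Hence
$$
E=c_+\nu_++c_-\nu_-+O(|\nu_+|^2+|\nu_-|^2),\qquad c_\pm\in\mathbb R,\qquad c_++c_-\ne0 .
$$
For an unstable $\Omega$ near 1, both $\nu_\pm$ lie in the fourth quadrant. If $c_+c_->0$, there is no such zero.

Otherwise $|c_+|\ne|c_-|$. Suppose that $|c_-|>|c_+|$. The zero set is then a real-analytic curve $\nu_-=h(\nu_+)$ with $|h'(0)|<1$. Along it,
$$
\omega=\tfrac12\Big(\sqrt{1-\nu_-^2}-\sqrt{1-\nu_+^2}\Big)=\tfrac14\big(1-h'(0)^2\big)\nu_+^2+O(\nu_+^3).
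$$
For small $\omega>0$, both small roots $\nu_+$ are real, so $\Omega$ is real. If $|c_+|>|c_-|$, the same argument applies for small $\omega<0$. In either case there is a stable interval with endpoint $\pi/2$. This proves Theorem 1. ∎

## 5 An explicit stability interval for strong defects

**Theorem 2.** *Let $\lambda=0$, $\kappa>0$ and $\cosh\kappa\ge3$. The pinned soliton is stable whenever*
$$
\operatorname{sech}\kappa-\tfrac13\le\cos\theta<\operatorname{sech}\kappa .
$$

This interval starts at the existence limit and always contains $\pi/2$. As $\kappa\to\infty$, its upper end tends to $\arccos(-1/3)\approx0.608\pi$, beyond the stability limit of free solitons.

### 5.1 An integral equation

Put $C=\cos A_0$ and $\varepsilon=C-\omega$. Then $r_0=2\varepsilon$, $\tau=W_0/C$ and $\beta=2\tau(C+\varepsilon)$. The functions $y_\pm=(y\pm g/\Omega)/2$ satisfy
$$
(M-z\pm\Omega N)y_\pm=\mp\tfrac23\Omega ry .
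$$
Define $\varphi_\pm$ by $\cos\varphi_\pm=\eta_\pm:=\pm\Omega-\omega$ and $\sin\varphi_\pm=\nu_\pm$. Direct differentiation shows that the homogeneous equations have the solutions
$$
h_\pm=e^{-\nu_\pm x}\cos\frac{A-\varphi_\pm}2,\qquad Bh_\pm=\pm\Omega e^{-\nu_\pm x}\sin\frac{A-\varphi_\pm}2 .
$$
For $f_\pm=h_\pm/h_\pm(0)$ we have $Bf_\pm(0)=\mp\Omega t_\pm$, where
$$
t_+=\frac{\nu_+-W_0}{\Omega+\varepsilon},\qquad t_-=\frac{W_0-\nu_-}{\Omega-\varepsilon}.
$$
Let $G_\pm(x,x')=\Omega f_\pm(x)f_\pm(x')\int_0^{\min(x,x')}f_\pm^{-2}$. An outgoing solution with $\alpha_\pm=y_\pm(0)$ obeys $y_\pm=\alpha_\pm f_\pm\mp\frac23G_\pm(ry)$. Adding these equations gives
$$
(1-\mathcal K)\sqrt r\,y=\sqrt r\,(\alpha_+f_++\alpha_-f_-),\qquad \mathcal K=\tfrac23\sqrt r\,(G_--G_+)\sqrt r. \tag{10}
$$
The odd condition (3) becomes
$$
m_\pm\alpha_\pm+\Delta\alpha_\mp=\tfrac23\int_0^\infty f_\pm ry\,dx,\qquad \Delta=\frac{\varepsilon\beta}z,\qquad m_\pm=\tau+\Delta\mp\frac\beta\Omega-t_\pm. \tag{11}
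$$

### 5.2 Absence of zeros on the cut

Let $0<C\le1/3$, $0<\varepsilon\le1/3$ and $\Omega\ge1-|\omega|$. These conditions imply $\Omega\ge2C+\varepsilon$. They also imply $\eta_+\ge\frac13+2\varepsilon$ if $\omega\ge0$, and $\eta_+\ge1$ if $\omega<0$.

Since $|\cos A|\le1/3$, the number $W_*=\inf W$ is at least $\sqrt8/3$. It equals $W_0$ when $\omega\ge0$. Moreover, $r\le2\varepsilon e^{-2W_*x}$.

For $|\eta_\pm|\ge1$ we have $|h_\pm|^2=|\eta_\pm+\cos A|/2$. For $|\eta_\pm|<1$, the angle $\varphi_\pm$ is real, and $\varphi_+<A$. In both situations $|h_+|$ is nonincreasing, and for $x\ge x'$,
$$
\left|\frac{h_-(x)}{h_-(x')}\right|^2\le\frac{1-\cos A(x)}{1-\cos A(x')}\le\frac32 .
$$
Using $r\,dx=dA$, we obtain the $L^2$ bounds
$$
\|\sqrt rf_+\|^2\le\frac\varepsilon{W_*},\qquad \|\sqrt rf_-\|^2\le\frac{5\varepsilon}{4W_*}. \tag{12}
$$

The same monotonicity gives $|G_+|\le\Omega\min(x,x')$ and $|G_-|\le\frac32\Omega\min(x,x')$. The Hilbert–Schmidt norm of $\sqrt{r(x)}\min(x,x')\sqrt{r(x')}$ is at most $9\sqrt2\,\varepsilon/32<2\varepsilon/5$. Therefore
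$$
\gamma:=\|\mathcal K\|\le\tfrac23\Omega\varepsilon .
$$
For $\Omega\ge5/2$ there is a second bound. The Wronskian of $h_\pm$ and $h_\pm^*$ has modulus $\Omega\sqrt{\eta_\pm^2-1}$, and $|\eta_\pm|\ge13/6$. Hence
$$
|G_\pm|\le\frac{|\eta_\pm|+1/3}{\sqrt{\eta_\pm^2-1}}\le\frac{15}{\sqrt{133}} .
$$
With $\int r\le1/\sqrt8$, this gives $\gamma<5/8$. So $\gamma<5/8$ on the entire cut. By (10), a nonzero outgoing solution has $(\alpha_+,\alpha_-)\ne0$. Thus $E_{\rm e}\ne0$ on the cut.

For the odd problem, introduce
$$
\xi=\frac\varepsilon\Omega,\qquad p=\frac{2(C+\varepsilon)}\Omega\le1+\xi,\qquad \Theta=-\frac{\operatorname{Re}t_+}\tau\ge0,\qquad R=\Big(1-\frac{2C+\varepsilon}\Omega\Big)(1-\xi)+\Theta .
$$
Since $\operatorname{Re}t_-/\tau\le C/(\Omega-\varepsilon)\le1/2$, we have
$$
\Delta/\tau=p\xi,\qquad \operatorname{Re}m_+/\tau=\xi^2+R,\qquad \operatorname{Re}m_-/\tau\ge p^2+\tfrac12 .
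$$
Multiply (11) by $\alpha_\pm^*$, add, and take the real part. Discard the square $(\xi|\alpha_+|-p|\alpha_-|)^2$, and use (10) and (12). This gives
$$
R|\alpha_+|^2+\tfrac12|\alpha_-|^2\le\frac S{1-\gamma}\Big(|\alpha_+|+\tfrac{\sqrt5}2|\alpha_-|\Big)^2,\qquad S=\frac{2\varepsilon}{3\tau W_*}\le\tfrac34\varepsilon C .
$$
By the Cauchy–Schwarz inequality, this forces $\alpha_\pm=0$ provided that
$$
R>\frac S{1-\gamma-\frac52S}. \tag{13}
$$
We verify (13) in three cases.

*(a) $\Omega\ge4/3$.* Here $R\ge(1-1/\Omega)(1-1/(3\Omega))$, and the right side of (13) is at most $2/(19-24\gamma)$. The following bounds suffice.

| $\Omega$ | $[4/3,3/2]$ | $[3/2,2]$ | $[2,5/2]$ | $[5/2,\infty)$ |
|---|---|---|---|---|
| $\gamma\le$ | $1/3$ | $4/9$ | $5/9$ | $5/8$ |
| $R\ge$ | $3/16$ | $7/27$ | $5/12$ | $13/25$ |
| right side $\le$ | $2/11$ | $6/25$ | $6/17$ | $1/2$ |

In the other two cases $\Omega\le4/3$, so $\gamma+\frac52S\le\frac53\varepsilon$.

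*(b) $\eta_+\ge1$.* Then $R\ge\Theta=C/(\Omega+\varepsilon)\ge3C/5$. The right side of (13) is at most $9C/16$, which is smaller.

*(c) $\eta_+<1$.* Then $\omega>0$ and $W_*=W_0$, and
$$
\Theta=\frac{\eta_+-C}{\tau(W_0+\nu_+)}\ge\frac{3S}{1+\nu_+/W_0}.
$$
It suffices to show that $\nu_+/W_0<2-5\varepsilon$. From $\eta_+\ge\frac13+2\varepsilon$ we get
$$
(\nu_+/W_0)^2\le1-\tfrac32\varepsilon-\tfrac92\varepsilon^2<(2-5\varepsilon)^2 .
$$
The last inequality holds because $3-\frac{37}2\varepsilon+\frac{59}2\varepsilon^2$ has negative discriminant.

Thus $E_{\rm o}\ne0$ on the cut.

### 5.3 Counting the eigenvalues

At $\varepsilon=0$ the coefficients are constant, and
$$
E_{\rm e}=1,\qquad E_{\rm o}=-(\tau\Omega-W_0-\nu_+)(\tau\Omega+W_0+\nu_-).
$$
The only zero is the simple zero $z=4C^2$. It lies below the cut when $C<1/3$.

Any parameter point of Theorem 2 can be joined to such a point, by first decreasing $C$ slightly and then letting $\varepsilon\to0$. Along this path no zero meets the cut, by Section 5.2, or escapes to infinity, by Lemma 2. Hence $E_{\rm e}$ has no zeros and $E_{\rm o}$ has exactly one, counted with multiplicity.

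By conjugation symmetry this zero is real. Since $E_{\rm o}>0$ both at $z=0$ and for large negative $z$, it is positive. Theorem 2 follows. ∎

## 6 Instabilities of pinned solitons

### 6.1 Non-oscillatory instability

**Theorem 3.** *For arbitrary real $\kappa,\lambda$, a pinned soliton has a purely growing odd mode if*
$$
\sin A_0+\kappa\frac{\sinh\Lambda}\Lambda(\cos A_0-\cos\theta)<0 .
$$
*In particular, every pinned soliton with $\kappa<0$ and $|\lambda|<|\kappa|$ is unstable.*

*Proof.* The condition says that $\beta<0$. By Lemma 2, $E_{\rm o}$ is then negative at $z=0$ and positive for large negative $z$. So it has a negative zero. In the particular case, $A_0<0$ and $\tau<0$. ∎

### 6.2 Sharpness of the condition $\cosh\kappa\ge3$

The next result applies the resonance mechanism of [6], with the coefficient computed explicitly.

**Theorem 4.** *Let $\lambda=0$, $\kappa>0$ and $C=\operatorname{sech}\kappa>1/3$, with $C^2\ne1/2$. For small $\varepsilon=C-\cos\theta>0$ there is an unstable eigenvalue $\Omega=2C+O(\varepsilon)$, with*
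$$
\operatorname{Im}\Omega=\frac{(1-C^2)^{3/2}\sqrt{9C^2-1}\,(1-2C^2)^2}{8C}\,\varepsilon^2+O(\varepsilon^3). \tag{14}
$$

*Proof.* Since $r$ decays exponentially, (10) and (11) continue analytically to a complex neighborhood of $\Omega=2C$. There $\|\mathcal K\|=O(\varepsilon)$. Eliminating $y$ and $\alpha_-$ leaves one equation $\Psi=0$, where
$$
\Psi=m_+-\tfrac23\int rf_+^2-\tfrac49\int rf_+(G_--G_+)(rf_+)-\frac{\big(\Delta-\frac23\int rf_+f_-\big)^2}{m_-}+O(\varepsilon^3).
$$
At $\varepsilon=0$ and $\Omega=2C$, with $k=\sqrt{9C^2-1}$,
$$
m_+=0,\qquad \partial_\Omega m_+=\frac1{2C^2W_0},\qquad t_-=\frac{W_0+ik}{2C},\qquad |m_-|^2=\frac2{C^2}.
$$
So $\Psi$ has a simple root $\Omega=2C+O(\varepsilon)$.

For real $\Omega$ near $2C$, the quantities $f_+,G_+,m_+$ are real. Let $\chi$ be the real solution of the homogeneous equation for $y_-$ with $\chi(0)=0$ and $\chi'(0)=\Omega$. Then $\operatorname{Im}f_-=(\operatorname{Im}t_-)\chi$ and $\operatorname{Im}G_-=(\operatorname{Im}t_-)\chi(x)\chi(x')$. Also $\operatorname{Im}m_-=-\operatorname{Im}t_-$. Completing the square gives
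$$
\operatorname{Im}\Psi=-\frac{\operatorname{Im}t_-}{|m_-|^2}J^2+O(\varepsilon^3),\qquad J=\Delta-\tfrac23\int rf_+(f_-+m_-\chi)\,dx .
$$
To leading order, $\Delta=\varepsilon W_0/(2C^2)$ and $rf_+=2\varepsilon e^{-3W_0x}$. To the same order, $f_-+m_-\chi=\cos kx+(3W_0/k)\sin kx$. Since $9W_0^2+k^2=8$,
$$
J=\varepsilon W_0\Big(\frac1{2C^2}-1\Big)+O(\varepsilon^2).
$$
The imaginary part of the root is $-\operatorname{Im}\Psi/\partial_\Omega m_++O(\varepsilon^3)$, which is (14). It is positive, so the corresponding mode decays in $x$ and is an eigenfunction. ∎

## 7 Conclusion

The stable value $\theta=\pi/2$ observed in [4] has been confirmed for every $\kappa>0$, and it always belongs to an interval of stable solitons. For $\cosh\kappa\ge3$ we obtained an explicit stable interval, extending from the linear defect mode to $\theta\ge\pi/2$. For weaker attractive defects, the smallest pinned solitons are unstable, with the possible exception of $\cosh\kappa=\sqrt2$, where the leading growth rate vanishes. Repulsive grating defects give instability at every amplitude.

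These results concern the spectrum of the ideal point-defect model. We have not determined the endpoints of the stable interval for $\cosh\kappa<3$, or proved nonlinear stability.

## References

1. A. B. Aceves and S. Wabnitz, Phys. Lett. A **141**, 37 (1989); D. N. Christodoulides and R. I. Joseph, Phys. Rev. Lett. **62**, 1746 (1989).
2. I. V. Barashenkov, D. E. Pelinovsky and E. V. Zemlyanaya, Phys. Rev. Lett. **80**, 5117 (1998).
3. R. H. Goodman, R. E. Slusher and M. I. Weinstein, J. Opt. Soc. Am. B **19**, 1635 (2002).
4. W. C. K. Mak, B. A. Malomed and P. L. Chu, J. Opt. Soc. Am. B **20**, 725 (2003); arXiv:nlin/0212031.
5. P. Y. P. Chen, B. A. Malomed and P. L. Chu, Phys. Rev. E **71**, 066601 (2005).
6. R. H. Goodman and M. I. Weinstein, Physica D **237**, 2731 (2008); arXiv:0708.1157.
7. D. E. Pelinovsky and A. Stefanov, J. Math. Phys. **53**, 073705 (2012).
8. N. Boussaïd and A. Comech, J. Funct. Anal. **277**, 108289 (2019).
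9. D. E. Pelinovsky and Y. Shimabukuro, Lett. Math. Phys. **104**, 21 (2014).
10. N. Boussaïd, C. Cacciapuoti, R. Carlone, A. Comech, D. Noja and A. Posilicano, arXiv:2006.03345.
11. L. A. Jacobs, A. Khare and F. Cooper, arXiv:2612.03044.
12. M. Chugunova and D. Pelinovsky, SIAM J. Appl. Dyn. Syst. **5**, 66 (2006).
13. D. J. Kaup and T. I. Lakoba, J. Math. Phys. **37**, 308 (1996).
14. Y. Martel, arXiv:2312.11016.
15. J. Alexander, R. Gardner and C. Jones, J. Reine Angew. Math. **410**, 167 (1990); R. L. Pego and M. I. Weinstein, Phil. Trans. R. Soc. Lond. A **340**, 47 (1992).
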